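\documentclass[leqno,twoside,11pt]{amsart}

\usepackage{amssymb,latexsym,esint,url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\n}{\vec n}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skw}{skew}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Equilibria of thin shells: a short proof]
{A short proof of the convergence of equilibria\\
of thin elastic shells in the von K\'arm\'an regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lewicka's theorem that equilibria of $3$d nonlinear
elasticity on a shell of thickness $h$, with energy at most of order $h^4$,
converge to equilibria of the von K\'arm\'an functional on the mid-surface.
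The surface is of class $\mathcal{C}^{1,1}$ and has arbitrary geometry.
We expand the stress at one constant rotation, rather than in a rotating frame,
and obtain all the limit equations from a single variation.
Apart from textbook analysis, the only result we quote is the rigidity estimate
of Friesecke, James and M\"uller. In particular, the compactness part of the
theorem is proved here as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

A two dimensional model of a thin elastic body is justified by showing that it
describes the three dimensional solutions as the thickness vanishes.
For energy minimizers this is done through $\Gamma$-convergence, which has
produced a hierarchy of plate theories \cite{FJMgeo,FJMhier} and the von
K\'arm\'an theory of shells \cite{LMP} (see \cite{GR} for a recent extension to
pressure loads). A thin body may also rest in a state which is not a minimizer,
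and such states call for a separate argument.

Convergence of equilibria was established for strips and rods in
\cite{MMS,MM}, and for von K\'arm\'an plates by M\"uller and Pakzad \cite{MP}.
Lewicka \cite{Lew} extended the latter result to shells. Related work treats
plates with physical growth of the energy \cite{MS}, and the dynamics of plates
and shells \cite{AMM,QY}. The proofs for shells in \cite{Lew,QY} follow the
scheme of \cite{MP}: strain and stress are measured relative to a field of
rotations approximating the deformation gradient, and their limits are
identified with the help of the lemmas in \cite{LMP,MP}.
In this note we prove the theorem of \cite{Lew} by a more direct argument,
which uses none of these lemmas.

\medskip

Let us fix the setting. The mid-surface $S\subset\R^3$ is a compact, connected
and oriented $\mathcal{C}^{1,1}$ surface, whose boundary is Lipschitz or empty.
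Its unit normal is $\n$, the matrix $P=\Id-\n\otimes\n$ projects onto $T_xS$,
and $\Pi=\nabla\n\in L^\infty$ is the shape operator. Gradients of vector fields
on $S$ are regarded as $3\times 3$ matrices annihilating $\n$. We write
$F_{tan}=PFP$ for the tangential minor of a matrix, and $\sym\nabla w$ for
$\sym(\nabla w)_{tan}$. The shells are:
$$S^h=\{x+t\n(x);~x\in S,~|t|<h/2\},\qquad 0<h\leq h_0,$$
where $h_0$ is so small that $(x,t)\mapsto x+t\n(x)$ is bi-Lipschitz for
$|t|<h_0/2$. We set $\pi(x+t\n)=x$.

The elastic and the total energy of $u\in W^{1,2}(S^h,\R^3)$ are:
$$E^h(u)=\frac1h\int_{S^h}W(\nabla u),\qquad
J^h(u)=E^h(u)-\frac1h\int_{S^h}f^h\cdot u.$$
The density $W$ is $\mathcal{C}^2$ near $SO(3)$ and, for some $c>0$ and all
$F\in\R^{3\times3}$, $R\in SO(3)$:
\begin{equation}\label{W1}
W(R)=0,\qquad W(RF)=W(F),\qquad W(F)\geq c\dist^2(F,SO(3)).
\end{equation}
As in \cite{MP,Lew}, it is differentiable everywhere, with:
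\begin{equation}\label{W2}
|DW(F)|\leq C(1+|F|).
\end{equation}
The size of the energy is measured by numbers $e^h>0$ satisfying:
\begin{equation}\label{scaling}
\lim_{h\to0}\sqrt{e^h}/h^2=\kappa\in[0,\infty),
\end{equation}
and the loads are $f^h(x+t\n)=h\sqrt{e^h}\det(\Id+t\Pi)^{-1}f(x)$, where
$f\in L^2(S,\R^3)$ and $\int_Sf=0$.

\medskip

The limit theory of \cite{LMP} has two unknowns. The first belongs to the space
$\mathcal{V}$ of \emph{infinitesimal isometries}, namely those
$V\in W^{2,2}(S,\R^3)$ for which:
\begin{equation}\label{Adef}
\nabla V=AP\quad\mbox{with some}\quad A\in W^{1,2}(S,\R^{3\times3}),\quad A^T=-A.
\end{equation}
The field $A$ is determined by $V$, and so is the \emph{bending tensor}:
\begin{equation}\label{Kdef}
K=\nabla(A\n)-A\Pi.
\end{equation}
For $\tilde V\in\mathcal{V}$ the corresponding fields are called $\tilde A$ and
$\tilde K$. The second unknown belongs to the \emph{finite strain space}
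$\mathcal{B}$, the closure in $L^2(S)$ of $\{\sym\nabla w;~w\in W^{1,2}(S,\R^3)\}$.
Consider the nonnegative quadratic forms:
$$\mathcal{Q}_3(F)=D^2W(\Id)(F,F),\qquad
\mathcal{Q}_2(x,F_{tan})=\min\{\mathcal{Q}_3(H);~H_{tan}=F_{tan}\},$$
and the self-adjoint operators $\mathcal{L}_3$, $\mathcal{L}_2(x,\cdot)$
representing them. Since $DW=0$ on $SO(3)$, the operator $\mathcal{L}_3$
vanishes on skew matrices. Hence both operators depend only on the symmetric
part of their argument and take symmetric values. The von K\'arm\'an functional is:
\begin{equation}\label{vK}
J^{vK}(V,B_{tan},\bar Q)=\frac12\int_S\mathcal{Q}_2\Big(x,B_{tan}-\frac\kappa2(A^2)_{tan}\Big)
+\frac1{24}\int_S\mathcal{Q}_2(x,K_{tan})-\int_Sf\cdot\bar QV,
\end{equation}
for $V\in\mathcal{V}$, $B_{tan}\in\mathcal{B}$, $\bar Q\in SO(3)$. When $\kappa=0$
one drops the first term, which leaves the linear bending functional $J(V,\bar Q)$.

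\medskip

A deformation $u^h$ may be called an equilibrium if it solves the weak balance
of forces:
\begin{equation}\label{weak}
\int_{S^h}DW(\nabla u^h):\nabla\phi=\int_{S^h}f^h\cdot\phi
\qquad\forall\phi\in W^{1,2}(S^h,\R^3),
\end{equation}
or if it is a critical point of the total energy:
\begin{equation}\label{crit}
\lim_{\epsilon\to0}\frac1\epsilon\big(J^h(u^h+\epsilon\phi)-J^h(u^h)\big)=0
\qquad\forall\phi\in W^{1,2}(S^h,\R^3).
\end{equation}
The following two results are Theorems 1.1 and 1.2 of \cite{Lew}
(see Remark \ref{rem} for the normalization).

\begin{theorem}\label{main}
Let (\ref{W1}), (\ref{W2}) and (\ref{scaling}) hold. Suppose that the deformations
$u^h\in W^{1,2}(S^h,\R^3)$ solve (\ref{weak}) and that $E^h(u^h)\leq Ce^h$.
Then one can find $Q^h\in SO(3)$ and $c^h\in\R^3$ such that the maps:
$$y^h(x+t\n)=(Q^h)^Tu^h\Big(x+\frac{th}{h_0}\n\Big)-c^h,\qquad
V^h(x)=\frac{h}{\sqrt{e^h}}\fint_{-h_0/2}^{h_0/2}\big(y^h(x+t\n)-x\big)~\mathrm{d}t$$
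have the properties below, where (ii)--(iv) refer to a subsequence.
\begin{enumerate}
\item[(i)] $y^h\to\pi$ in $W^{1,2}(S^{h_0})$.
\item[(ii)] $Q^h\to\bar Q\in SO(3)$, and $V^h\to V$ in $W^{1,2}(S)$, with $V\in\mathcal{V}$.
\item[(iii)] $\frac1h\sym\nabla V^h\wto B_{tan}$ weakly in $L^2(S)$, with
$B_{tan}\in\mathcal{B}$.
\item[(iv)] The Euler-Lagrange equations of $J^{vK}$ hold: for every
$\tilde B_{tan}\in\mathcal{B}$ and $\tilde V\in\mathcal{V}$,
\begin{equation}\label{EL1}
\int_S\mathcal{L}_2\Big(x,B_{tan}-\frac\kappa2(A^2)_{tan}\Big):\tilde B_{tan}=0,
\end{equation}
\begin{equation}\label{EL2}
\begin{split}
-\kappa\int_S\mathcal{L}_2\Big(x,B_{tan}&-\frac\kappa2(A^2)_{tan}\Big):(A\tilde A)_{tan}\\
&+\frac1{12}\int_S\mathcal{L}_2(x,K_{tan}):\tilde K_{tan}=\int_Sf\cdot\bar Q\tilde V.
\end{split}
\end{equation}
For $\kappa=0$, (\ref{EL2}) is the Euler-Lagrange equation of $J$.
\end{enumerate}
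\end{theorem}

\begin{theorem}\label{main2}
The same conclusions hold if $u^h$ satisfy (\ref{crit}) in place of (\ref{weak}).
\end{theorem}

The proof rests on two observations. First, the deformation gradient can be
compared with the constant rotation $Q^h$ alone. The stress relative to $Q^h$ is
not symmetric, and its skew part, divided by $h$, has an explicit weak limit.
Second, the Kirchhoff-Love variation $\tilde V+t\tilde A\n$ has gradient
$\tilde A+t\tilde K$, up to higher order terms. When we test with it, the skew
stress acting on $\tilde A$ gives the first term in (\ref{EL2}), and $t\tilde K$
gives the second.

As a result there is no need to construct an $SO(3)$-valued field, to study
difference quotients of the strain, or to compute the transverse shear stress.
The expansions of the determinant and the adjugate of $\Id+t\Pi$ in \cite{Lew}
disappear too. They arise from testing with $\tilde V$ and $t\tilde A\n$ separately.

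Several ingredients are borrowed. Gluing local rotations is the method of
\cite{FJMhier} and \cite[Appendix A]{LMP}. The $W^{1,2}$ bound on $q^h$ in Lemma
\ref{strain} is akin to the first moment estimates in \cite{FJMhier,QY}.
The symmetry of $DW(F)F^T$ is used to control the skew stress already in
\cite{MM,MP,Lew}. The Kirchhoff-Love ansatz is classical, and the four summands of
our variation (\ref{test}) are those used one at a time in \cite{Lew}.
Our contribution is the expansion in a fixed frame (Lemmas \ref{point} and
\ref{stress}), which allows us to use them all at once.

Section \ref{sec2} contains the proof of Theorem \ref{main}, and section
\ref{sec3} that of Theorem \ref{main2}. In section \ref{sec4} we show that
(iii) cannot be improved to strong convergence.

\begin{remark}\label{rem}
The arXiv version of \cite{Lew} prints $\lim e^h/h^4=\kappa$ instead of
(\ref{scaling}). In (iii) it has the factor $h/\sqrt{e^h}$ instead of $1/h$, and it
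omits the word ``weakly''. The two normalizations coincide for $e^h=h^4$.
On all three points we follow \cite[Theorem 2.1]{LMP}, from which (i)--(iii) are
imported in \cite{Lew}. This is also the form that the computations in \cite{Lew}
use. The change in (iii) is necessary: by section \ref{sec4}, the assertion is
false with strong convergence, and for $\kappa=0$ it is false with the factor
$h/\sqrt{e^h}$ even if the convergence is weak.
\end{remark}

\section{Convergence of solutions to the $3$d equilibrium equations}\label{sec2}

Write $\delta=\sqrt{e^h}$, so that $\delta/h^2\to\kappa$ and $\delta\leq Ch^2$.
Constants $C$ do not depend on $h$. We describe points of $S^h$ as $x+sh\n(x)$, with:
$$(x,s)\in\Omega=S\times(-1/2,1/2),\qquad
\mathrm{d}z=h\det(\Id+sh\Pi)~\mathrm{d}x\,\mathrm{d}s.$$
The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, and $\langle\cdot\rangle$ is the
average in $s$. For functions given on $\Omega$, the symbol $\nabla$ is the
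gradient in $x$. Matrices carry the Frobenius norm, and we put:
$$d(F)=\dist(F,SO(3)),\qquad m(F)=\min\{1,|F-\Id|\}.$$
We quote one result: \cite[Theorem 3.1]{FJMgeo}, with the uniform constant as
recorded in \cite[Theorem 5]{FJMhier}.

\begin{theorem}\label{FJM}
Let $U\subset\R^3$ be the image of a cube, of any size, under an $L$-bi-Lipschitz
map. For each $u\in W^{1,2}(U,\R^3)$ there is $R\in SO(3)$ with
$\int_U|\nabla u-R|^2\leq C(L)\int_Ud(\nabla u)^2$.
\end{theorem}

The first four lemmas use only the energy bound, which by (\ref{W1}) gives
$\|d(\nabla u^h)\|_2\leq C\delta$. Here and below, $\nabla u^h$ is evaluated at
$x+sh\n$.

\begin{lemma}\label{compact}
There are $Q^h\in SO(3)$ such that the fields on $\Omega$:
$$F^h=(Q^h)^T\nabla u^h,\qquad A^h=\frac h\delta(F^h-\Id)$$
satisfy:
\begin{equation}\label{bounds}
\|A^h\|_2\leq C,\qquad\|A^h-\langle A^h\rangle\|_2\leq Ch,\qquad
\|m(F^h)\|_4\leq C\sqrt\delta.
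\end{equation}
Along a subsequence, $A^h\to A$ in $L^2(\Omega)$, where $A\in W^{1,2}(S,\R^{3\times3})$.
\end{lemma}

\begin{proof}
Take a maximal $h$-separated set $\{x_i\}\subset S$. Normalizing the functions
$(2h-|x-x_i|)_+$, whose sum is at least $h$, we get a partition of unity
$\{\theta_i\}$ on $S$ with $|\nabla\theta_i|\leq C/h$. The surface is covered by
the relative interiors of finitely many bi-Lipschitz images of $[0,1]^2$. For
small $h$, the support of $\theta_i$ therefore lies in the image $D_i$, under one
of these charts, of a square of side $Ch$. The sets $D_i$ have bounded overlap,
and the parts of $S^h$ over them are uniformly bi-Lipschitz to a cube of side $h$.
Let $R_i$ be the rotation given by Theorem \ref{FJM} over $D_i$, and let
$M=\sum_i\theta_iR_i$. Since $\sum_i\theta_i=1$, for $\tau\in T_xS$ we have:
$$M-\nabla u^h=\sum_i\theta_i\,(R_i-\nabla u^h),\qquad
\partial_\tau M=\sum_i(\partial_\tau\theta_i)(R_i-\nabla u^h).$$
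Squaring and integrating, we obtain:
$$\|M-\nabla u^h\|_2+h\|\nabla M\|_2\leq C\|d(\nabla u^h)\|_2\leq C\delta.$$
By the Poincar\'e inequality, the mean $\bar M$ of $M$ satisfies
$\|M-\bar M\|_{W^{1,2}(S)}\leq C\delta/h$. Hence
$d(\bar M)\leq C\|d(\nabla u^h)\|_2+C\|\nabla u^h-\bar M\|_2\leq C\delta/h$.
Let $Q^h$ be a rotation nearest to $\bar M$, and let
$N^h=\frac h\delta((Q^h)^TM-\Id)$. This field does not depend on $s$, and:
$$\|N^h\|_{W^{1,2}(S)}\leq C,\qquad\|A^h-N^h\|_2\leq Ch.$$
The first two bounds in (\ref{bounds}) follow, and Rellich's theorem gives the
convergence. Finally, since $\min\{1,a+b\}\leq a+\sqrt b$ for $a,b\geq0$:
$$m(F^h)\leq\frac\delta h|N^h|+\Big(\frac\delta h|A^h-N^h|\Big)^{1/2}.$$
As $W^{1,2}(S)\subset L^4(S)$, this yields
$\|m(F^h)\|_4\leq C\delta/h+C\sqrt\delta\leq C\sqrt\delta$.
\end{proof}

Next we record what is needed about $W$. Denote the Green-St.~Venant strain by:
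\begin{equation}\label{green}
g(F)=\frac12(F^TF-\Id)=\sym(F-\Id)+\frac12(F-\Id)^T(F-\Id).
\end{equation}

\begin{lemma}\label{point}
For all $F\in\R^{3\times3}$ and $\eta>0$:
\begin{enumerate}
\item[(i)] $|DW(F)|\leq Cd(F)$ and $|\sym(F-\Id)|\leq C\big(d(F)+m(F)^2\big)$,
\item[(ii)] $|DW(F)-\mathcal{L}_3g(F)|\leq\big(\eta+C_\eta|F-\Id|\big)d(F)$,
\item[(iii)] $\skw DW(F)=-\skw\big(DW(F)(F-\Id)^T\big)$ and
$|\skw DW(F)|\leq m(F)|DW(F)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F=R(\Id+X)$, with $R$ a rotation nearest to $F$. Then:
$$|X|=d(F)\leq|F-\Id|,\qquad|R-\Id|\leq2|F-\Id|,\qquad g(F)=\sym X+\frac12X^TX,$$
and $DW(F)=R\,DW(\Id+X)$ by frame indifference. Since $DW(\Id)=0$ and $W$ is
$\mathcal{C}^2$ near $\Id$, we have:
$$|DW(\Id+X)|\leq C|X|,\qquad|DW(\Id+X)-\mathcal{L}_3X|\leq\eta|X|+C_\eta|X|^2$$
for small $X$, and (\ref{W2}) extends both bounds to all $X$. This proves the first
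claim in (i). If $|F-\Id|\leq1$, the second follows from (\ref{green}) and
$|g(F)|\leq2d(F)$. Otherwise $m(F)=1$ and $|F-\Id|\leq d(F)+C$.
For (ii), estimate each term on the right of:
$$DW(F)-\mathcal{L}_3g(F)=(R-\Id)DW(\Id+X)+\big(DW(\Id+X)-\mathcal{L}_3X\big)
-\frac12\mathcal{L}_3(X^TX).$$
Differentiating $W(\exp(\epsilon H)F)=W(F)$ for skew $H$ shows that $DW(F)F^T$ is
symmetric. This is the identity in (iii). It implies the inequality when
$|F-\Id|\leq1$, and in the other case the inequality is trivial.
\end{proof}

From now on we pass to subsequences without relabeling, and assume $Q^h\to\bar Q$.

\begin{lemma}\label{strain}
The field $A$ is skew, and (i)--(iii) of Theorem \ref{main} hold with
$\nabla V=AP$. Moreover, $Z^h=\frac1\delta\sym(F^h-\Id)$ converge weakly in
$L^2(\Omega)$ to a field $Z$ with:
\begin{equation}\label{Ztan}
Z_{tan}=B_{tan}+s\sym K_{tan}.
\end{equation}
\end{lemma}

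\begin{proof}
By Lemma \ref{point} (i) and (\ref{bounds}), the fields $Z^h$ are bounded in
$L^2$, so we may assume $Z^h\wto Z$. As $\sym A^h=hZ^h\to0$, the field $A$ is skew.
Choose $c^h$ so that $\int_SV^h=0$, and define $q^h$ on $\Omega$ by:
\begin{equation}\label{decomp}
y^h(x+sh_0\n)=x+sh\n+\frac\delta hV^h(x)+\delta q^h(x,s).
\end{equation}
Then $\langle q^h\rangle=0$, and differentiation in $x$ and in $s$ gives:
\begin{equation}\label{deriv}
\nabla V^h+h\nabla q^h=A^h(P+sh\Pi),\qquad\partial_sq^h=A^h\n.
\end{equation}
We split the first equation into its average in $s$ and the remainder:
$$\nabla V^h=\langle A^h\rangle P+h\langle sA^h\rangle\Pi,\qquad
\nabla q^h=\frac1h\big(A^h-\langle A^h\rangle\big)P+\big(sA^h-\langle sA^h\rangle\big)\Pi.$$
By (\ref{bounds}), both $V^h$ and $q^h$ are bounded in $W^{1,2}$, so
(\ref{decomp}) yields $y^h\to\pi$ for the whole sequence. Since
$\nabla V^h\to AP$ in $L^2$, the Poincar\'e inequality gives $V^h\to V$ in
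$W^{1,2}(S)$. Here $\nabla V=AP\in W^{1,2}$, so $V\in\mathcal{V}$. From
$\partial_sq^h\to A\n$ and $\langle q^h\rangle=0$ we get $q^h\wto sA\n$ in
$W^{1,2}(\Omega)$.

Now take the symmetric tangential part of the first equation in (\ref{deriv}), and
divide by $h$:
$$\frac1h\sym\nabla V^h=Z^h_{tan}+s\sym(A^h\Pi)_{tan}-\sym\nabla q^h
\wto Z_{tan}-s\sym K_{tan}\quad\mbox{in }L^2(\Omega).$$
The left hand side is independent of $s$ and lies in the closed subspace
$\mathcal{B}$. The same is then true of its weak limit, which we call $B_{tan}$.
\end{proof}

\begin{lemma}\label{stress}
Let $\Sigma^h=\frac1\delta DW(F^h)$, $G=Z-\frac\kappa2A^2$ and
$\Sigma=\mathcal{L}_3G$. Then:
$$\Sigma^h\wto\Sigma\quad\mbox{in }L^2(\Omega),\qquad
\frac1h\skw\Sigma^h\wto\kappa\skw(\Sigma A)\quad\mbox{in }L^{4/3}(\Omega).$$
\end{lemma}

\begin{proof}
By Lemma \ref{point} (i), $\Sigma^h$ is bounded in $L^2$. By Lemma \ref{point}
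(iii), H\"older's inequality and (\ref{bounds}):
$$\frac1h\|\skw\Sigma^h\|_{4/3}\leq\frac1h\|m(F^h)\|_4\|\Sigma^h\|_2\leq C.$$
It is therefore enough to identify both weak limits in $L^1$. By (\ref{green}):
$$\frac1\delta g(F^h)=Z^h+\frac{\delta}{2h^2}(A^h)^TA^h\wto G\quad\mbox{in }L^1,$$
while Lemma \ref{point} (ii) gives, for every $\eta>0$:
$$\Big\|\Sigma^h-\frac1\delta\mathcal{L}_3g(F^h)\Big\|_1
\leq C\big(\eta+C_\eta\|F^h-\Id\|_2\big)\to C\eta.$$
Hence $\Sigma^h\wto\Sigma$. Finally, by Lemma \ref{point} (iii) and the strong
convergence of $A^h$ in $L^2$:
\[
\frac1h\skw\Sigma^h=-\frac{\delta}{h^2}\skw\big(\Sigma^h(A^h)^T\big)
\wto\kappa\skw(\Sigma A)\quad\mbox{in }L^1.\qedhere
\]
\end{proof}

\bigskip

\noindent{\bf Proof of the Euler-Lagrange equations (\ref{EL1}) and (\ref{EL2}).}

\smallskip

{\bf 1.} Given $\tilde V\in\mathcal{V}$, $w\in W^{1,2}(S,\R^3)$ and
$\chi\in W^{1,2}(\Omega,\R^3)$, define $\phi^h\in W^{1,2}(S^h,\R^3)$ by:
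\begin{equation}\label{test}
\phi^h(x+sh\n)=\tilde V(x)+sh\tilde A\n(x)+hw(x)+h^2\chi(x,s).
\end{equation}
Differentiating in $s$, and in $x$ along $\tau\in T_xS$, we find:
\begin{equation*}
\begin{split}
(\nabla\phi^h)\n&=\tilde A\n+h\partial_s\chi,\\
(\nabla\phi^h)(\Id+sh\Pi)\tau&=\tilde A(\Id+sh\Pi)\tau+h(s\tilde K+\nabla w+h\nabla\chi)\tau.
\end{split}
\end{equation*}
Thus $\nabla\phi^h=\tilde A+hH^h$, where
$H^h\to s\tilde K+\nabla w+\partial_s\chi\otimes\n$ in $L^2(\Omega)$.
Insert $Q^h\phi^h$ in (\ref{weak}), use $DW(\nabla u^h)=\delta Q^h\Sigma^h$, and
divide by $h^2\delta$. Since $\tilde A$ is skew, the result is:
$$\int_\Omega\Big(\frac1h\skw\Sigma^h:\tilde A+\Sigma^h:H^h\Big)\det(\Id+sh\Pi)
=\int_\Omega f\cdot Q^h\phi^h.$$
The determinant tends to $1$ uniformly and $\tilde A\in L^4$, so Lemma
\ref{stress} lets us pass to the limit. The symmetry of $\Sigma$ gives
$(\Sigma A):\tilde A=-\Sigma:(A\tilde A)$, and we arrive at:
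\begin{equation}\label{limit}
\int_\Omega\Sigma:\big(s\tilde K+\nabla w+\partial_s\chi\otimes\n-\kappa A\tilde A\big)
=\int_Sf\cdot\bar Q\tilde V.
\end{equation}

\smallskip

{\bf 2.} Take $\tilde V=w=0$. The fields $\partial_s\chi$ are dense in
$L^2(\Omega,\R^3)$, so $\Sigma\n=0$. By symmetry, $\Sigma=\Sigma_{tan}$. At almost
every point we then have $\mathcal{L}_3G:H=0$ whenever $H_{tan}=0$, so $G$
attains the minimum defining $\mathcal{Q}_2(x,G_{tan})$. In other words, the
nonnegative function $H\mapsto\mathcal{Q}_3(H)-\mathcal{Q}_2(x,H_{tan})$ vanishes at
$G$. Its derivative vanishes there as well, which means that
$\Sigma=\mathcal{L}_2(x,G_{tan})$. By (\ref{Ztan}):
$$\Sigma=\mathcal{L}_2\Big(x,B_{tan}-\frac\kappa2(A^2)_{tan}\Big)+s\,\mathcal{L}_2(x,K_{tan}).$$
Substitute this in (\ref{limit}) with $\chi=0$, and recall that
$\langle s\rangle=0$ and $\langle s^2\rangle=1/12$. The choice $w=0$ gives
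(\ref{EL2}). The choice $\tilde V=0$ gives (\ref{EL1}) for
$\tilde B_{tan}=\sym\nabla w$, and hence on all of $\mathcal{B}$ by density.
Theorem \ref{main} is proved. \qed

\section{Critical points of the $3$d energies}\label{sec3}

Theorem \ref{main2} follows from Theorem \ref{main} and the next standard fact,
which holds for each fixed $h$.

\begin{lemma}
Under (\ref{W2}), conditions (\ref{weak}) and (\ref{crit}) are equivalent.
\end{lemma}

\begin{proof}
For $0<|\epsilon|\leq1$, the mean value theorem and (\ref{W2}) give:
$$\frac1{|\epsilon|}\big|W(\nabla u^h+\epsilon\nabla\phi)-W(\nabla u^h)\big|
\leq C\big(1+|\nabla u^h|+|\nabla\phi|\big)|\nabla\phi|\in L^1(S^h).$$
By dominated convergence, the limit in (\ref{crit}) exists and equals
$\frac1h\int_{S^h}\big(DW(\nabla u^h):\nabla\phi-f^h\cdot\phi\big)$.
\end{proof}

\section{The limiting strains $B_{tan}$}\label{sec4}

This section is not needed for the proofs above. It justifies Remark \ref{rem}
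by showing that the strains of equilibria may concentrate.

Let $\rho:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1/4]$ and to $0$ on
$[1/2,\infty)$. Let $\omega\geq1$ be smooth, with $\omega(r)=1$ for $r\leq7$ and
$\omega(r)=r$ for large $r$. The density:
$$W(F)=\rho(d(F))\,d(F)^2+\big(1-\rho(d(F))\big)\,\omega(|F|^2)$$
is smooth and satisfies (\ref{W1}) and (\ref{W2}). It equals $1$ near
$F_0=\mathrm{diag}(2,1,1)$. For $S=[0,1]^2\times\{0\}$, $f=0$, and any $e^h$ as in
(\ref{scaling}), put:
$$u^h(z)=z+\big(\min\{z_1,e^h\},0,0\big).$$
Then $\nabla u^h=F_0$ where $z_1<e^h$, and $\nabla u^h=\Id$ elsewhere. So
$DW(\nabla u^h)=0$ and $E^h(u^h)=e^h$, and Theorem \ref{main} applies.

For any $Q^h$, $c^h$ such that (i) holds, we have $Q^h_{11}\to1$. The $(1,1)$
entry of $\frac1h\sym\nabla V^h$, minus its mean over $S$, is:
$$Q^h_{11}\Big(\frac1\delta\mathbf{1}_{\{x_1<\delta^2\}}-\delta\Big).$$
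This tends to $0$ weakly in $L^2(S)$, while its norm tends to $1$. Hence no
subsequence of $\frac1h\sym\nabla V^h$ converges strongly. If $\kappa=0$, the same
formula shows that the $L^2$ norm of
$\frac h\delta\sym\nabla V^h=\frac{h^2}\delta\cdot\frac1h\sym\nabla V^h$ tends to
infinity.

\begin{thebibliography}{99}

\bibitem{AMM} H. Abels, M.G. Mora and S. M\"uller,
\emph{The time-dependent von K\'arm\'an plate equation as a limit of 3d nonlinear
elasticity}, arXiv:0912.4135.

\bibitem{FJMgeo} G. Friesecke, R.D. James and S. M\"uller,
\emph{A theorem on geometric rigidity and the derivation of nonlinear plate theory
from three-dimensional elasticity}, Comm. Pure Appl. Math. {\bf 55} (2002), 1461--1506.

\bibitem{FJMhier} G. Friesecke, R.D. James and S. M\"uller,
\emph{A hierarchy of plate models derived from nonlinear elasticity by
Gamma-convergence}, Arch. Ration. Mech. Anal. {\bf 180} (2006), 183--236.

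\bibitem{GR} T.H. Giang and F. Riva,
\emph{Von K\'arm\'an theories for thin elastic shells subject to pressure},
arXiv:2610.06048.

\bibitem{Lew} M. Lewicka,
\emph{A note on convergence of low energy critical points of nonlinear elasticity
functionals, for thin shells of arbitrary geometry}, ESAIM Control Optim. Calc. Var.
{\bf 17} (2011), 493--505. Our references are to the version arXiv:0907.1290.

\bibitem{LMP} M. Lewicka, M.G. Mora and M.R. Pakzad,
\emph{Shell theories arising as low energy $\Gamma$-limit of 3d nonlinear
elasticity}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) {\bf 9} (2010), 253--295;
arXiv:0803.0358.

\bibitem{MM} M.G. Mora and S. M\"uller,
\emph{Convergence of equilibria of three-dimensional thin elastic beams},
arXiv:math/0612519.

\bibitem{MMS} M.G. Mora, S. M\"uller and M.G. Schultz,
\emph{Convergence of equilibria of planar thin elastic beams}, arXiv:math/0604554.

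\bibitem{MS} M.G. Mora and L. Scardia,
\emph{Convergence of equilibria of thin elastic plates under physical growth
conditions for the energy density}, arXiv:0901.4041.

\bibitem{MP} S. M\"uller and M.R. Pakzad,
\emph{Convergence of equilibria of thin elastic plates -- the von K\'arm\'an case},
Comm. Partial Differential Equations {\bf 33} (2008), 1018--1032.

\bibitem{QY} Y. Qin and P.-F. Yao,
\emph{The time-dependent von K\'arm\'an shell equation as a limit of
three-dimensional nonlinear elasticity}, arXiv:1802.00593.

\end{thebibliography}

\end{document}
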